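\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\title{The Optimal Totally Skew $3$-Disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \medskip}
\def\R{\mathbf{R}}
\def\F{\mathbf{F}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1:\/}}

\begin{document}
\maketitle

\begin{abstract}
A submanifold of Euclidean space is totally skew if tangent lines at distinct points are never coplanar. We prove that for $n\ge 2$ no smooth $n$-dimensional submanifold of $\R^{2n+1}$ is totally skew. This settles the cases $n=3$ and $n=7$, left open by M. Ghomi and S. Tabachnikov in 2008. We also construct a totally skew $3$-disc in $\R^8$. So the least dimension of a space containing a totally skew $3$-disc is exactly $8$.
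\end{abstract}

\section{Introduction}

\subsection{The Twisted Cubic}

No two tangent lines of the curve $\gamma(t)=(t,t^2,t^3)$ lie in a plane, because
$$\det\big(\gamma'(s),\ \gamma'(t),\ \gamma(t)-\gamma(s)\big)=-(t-s)^4.$$

One can also see this through height functions. The restriction to $\gamma$ of a nonzero linear function is a polynomial of degree at most $3$. A plane containing two tangent lines would give such a polynomial two critical points with the same value. But when a cubic has two critical points, one is a minimum and the other is a higher maximum. They form a cancelling pair in the sense of Morse theory.

We will see that a higher dimensional twisted cubic would have to share this feature, and that this makes it impossible.

\subsection{The Minimum Dimension Question}

{\bf Definition:\/} A $C^\infty$ embedding $f$ of an open $n$-ball in $\R^N$ is a {\it totally skew $n$-disc\/} if, for all $x\ne y$, no tangent line at $f(x)$ meets or is parallel to a tangent line at $f(y)$. Equivalently, the $2n+1$ vectors
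\begin{equation}\label{frame}
\partial_1f(x),\dots,\partial_nf(x),\quad
\partial_1f(y),\dots,\partial_nf(y),\quad f(y)-f(x)
\end{equation}
are linearly independent. Let $N(n)$ be the least $N$ for which such a disc exists.

\head{Remark} The disc may be as small as we like. So a lower bound on $N(n)$ applies to every open piece of every $n$-dimensional submanifold.

\medskip
Clearly $N(n)\ge 2n+1$, and the twisted cubic gives $N(1)=3$. Ghomi and Tabachnikov [{\bf GT}] introduced the problem of finding $N(n)$. Their results include the following.
\begin{itemize}
\item $N(2)=6$.
\item $N(n)\ge 2n+2$ unless $n$ is $1$, $3$, or $7$.
\end{itemize}
Their obstruction comes from vector bundles over projective spaces, and it vanishes for $n=3$ and $n=7$ because of the quaternions and the octonions. The existence of a totally skew $3$-disc in $\R^7$ is one of the problems in Tabachnikov's list [{\bf T}].

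The paper [{\bf BPSVZ}] finds further obstructions for closed manifolds. Norfolk [{\bf N}] proves that $N(n)\le 3n$, with equality when $n$ is a power of $2$. As far as I know, no other value of $N(n)$ has been determined, and the best bounds for $n=3$ were $7\le N(3)\le 9$.

\subsection{Results}

\begin{theorem}[Main]
If $n\ge 2$, there is no totally skew $n$-disc in $\R^{2n+1}$.
\end{theorem}

In particular, there is no totally skew $3$-disc in $\R^7$ and no totally skew $7$-disc in $\R^{15}$. For $n=3$, one more dimension is enough.

\begin{theorem}[Optimal Disc]
There is a real analytic totally skew $3$-disc in $\R^8$. Hence $N(3)=8$.
\end{theorem}

\head{Outline of the Proofs}
One step in the proof of the Main Theorem uses the swap on a space of pairs, as does Lemma T in Schwartz's paper [{\bf S}]. To find two coplanar and perpendicular rulings on a paper Moebius band, Schwartz maps the space of ordered pairs of rulings to the plane, by a map which changes sign when the rulings are swapped. If this map had no zero, it would have a half-integer winding number which is constant by continuity and negated by the swap.

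Suppose that $f$ is a totally skew $n$-disc in $\R^{2n+1}$ with $n\ge2$. The analogue of Schwartz's coplanarity function is the determinant of the vectors (\ref{frame}). The swap multiplies it by $(-1)^{n+1}$. This disposes of even $n$ and says nothing about odd $n$.

We use a different odd map. For $x\ne y$ there is a unique normalized height function $\varphi_{x,y}$ which has critical points at $x$ and $y$ and is lower at $x$ than at $y$. It satisfies
$$\varphi_{y,x}=-\varphi_{x,y}.$$
The Morse index at $x$ will play a role like that of the winding number. The critical points may be degenerate, so the main work is to show that this index is defined and constant. In \S\ref{partners} we define the {\it index\/}, and also a homological version of a cancelling pair, whose members we call {\it partners\/}. In \S\ref{swap} we prove

\begin{lemma}[S]
There is an integer $k$ such that, for all distinct $x,y$ near the center of the disc, $x$ and $y$ are partners for $\varphi_{x,y}$, with indices $k$ and $k+1$. Moreover $n=2k+1$.
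\end{lemma}

The reason is that critical points can only change partners when two critical values collide, and total skewness forbids collisions. So partnership spreads over the connected space of pairs. The swap then gives $k=n-(k+1)$.

In \S\ref{zero} we prove

\begin{lemma}[Z]
The integer $k$ is zero.
\end{lemma}

For this we consider all height functions having a critical point at the center. We assemble the regions just below the critical level into one space, and we compute its cohomology using its two projections. One computation gives a nonzero class in degree $n+k$. The other gives nothing above degree $n$.

Lemmas S and Z give $n=1$, and this contradiction proves the Main Theorem. We prove the Optimal Disc Theorem in \S\ref{example}, which can be read independently. The disc is the exponential of a small $3$-ball in a $9$-dimensional commutative algebra.

\head{Remarks}
(1) The proof of the Main Theorem is the same for all $n$. It makes no genericity assumption and does not use vector fields on spheres.

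(2) A totally skew $3$-disc in $\R^8$ must be degenerate at every point, in a sense explained in \S\ref{degenerate}. So an analysis of generic discs would suggest the wrong value for $N(3)$.

\subsection{Additional Material and Context}

Several of the tools come from elsewhere. Swapping two points to force a determinant to vanish goes back to Mairhuber [{\bf Ma}], and the same symmetry underlies the bundle obstructions in [{\bf GT}] and [{\bf BPSVZ}]. Local homology of degenerate critical points is studied by Gromoll and Meyer [{\bf GM}]. The pairing of critical values is due to Barannikov [{\bf Ba}], and our way of counting pairs is adapted from persistent homology [{\bf CEH}]. Lemma \ref{selector} uses the idea of the graph selector of Chaperon and Sikorav [{\bf Ch}]. The two projections in Lemma Z follow Agrachev's method for systems of quadratic forms; see [{\bf AL}].

The proofs are all in \S 2. In \S 3 I explain the degeneracy of the example, restate the results in terms of interpolation, and say what remains open.

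\section{Proofs of the Results}

\subsection{Height Functions}

Until \S\ref{example}, $f$ is a totally skew $n$-disc in $\R^{2n+1}$ and $n\ge 2$. Let $B_r\subset\R^n$ be the closed ball of radius $r$ about $0$. After restricting, reparametrizing, and applying an affine map, we have
$$f(z)=(z,g(z)),\qquad g(0)=0,\qquad Dg(0)=0,$$
where $g$ is a smooth map from a neighborhood of $B_2$ to $\R^{n+1}$. The vectors (\ref{frame}) form a basis. In particular $g(z)\ne 0$ for $z\neq 0$.

\head{Definitions}
A {\it height function\/} is a function
$$\varphi(z)=\eta\cdot g(z)+\xi\cdot z+c,\qquad
(\eta,\xi,c)\in P=S^n\times\R^n\times\R.$$
We identify $\varphi$ with its point of $P$. We write $\varphi_\eta=\eta\cdot g$. This function has a critical point at $0$, with value $0$.

No nonzero vector is orthogonal to all of (\ref{frame}). Hence
\begin{equation}\label{distinct}
\text{\it distinct critical points of a height function have distinct values.}
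\end{equation}
The first $2n$ vectors in (\ref{frame}) have a one-dimensional orthogonal complement. So for $x\ne y$ there is a unique height function $\varphi_{x,y}$ with $c=0$, with critical points at $x$ and $y$, and with $\varphi_{x,y}(x)<\varphi_{x,y}(y)$. It depends continuously on $(x,y)$, and $\varphi_{y,x}=-\varphi_{x,y}$.

\head{The Critical Manifold}
Let $\Sigma$ be the set of pairs $(\varphi,z)$ with $\varphi\in P$, $|z|<1/2$, and $d\varphi(z)=0$. The last equation determines $\xi$ from $\eta$ and $z$. So $\Sigma$ is a manifold with coordinates $(\eta,z,c)$, and $\dim\Sigma=\dim P$.

The projection $\Sigma\to P$ is singular exactly where $z$ is a degenerate critical point. If this happened on a nonempty open set, the constant rank theorem would give a height function with a smooth arc of critical points, contrary to (\ref{distinct}). So the nondegenerate critical points are dense in $\Sigma$.

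\head{Localization}
Fix a smooth function $\rho:\R^n\to[0,1]$ which equals $1$ on $B_{1/2}$ and vanishes outside $B_1$. A {\it singular zero\/} of a function is a point where both the function and its differential vanish.

\begin{lemma}\label{local}
For each $r>0$ there is $\delta>0$ such that, whenever $|\xi|,|c|,|t|\le\delta$, each singular zero $z\in B_2$ of $\varphi-t\rho$ has $|z|<r$.
\end{lemma}

\startproof
Otherwise we pass to a limit and find some $\varphi_\eta$ with a singular zero $z\neq0$. Since $0$ is also a singular zero, this contradicts (\ref{distinct}).
\endproof

Let $\delta_0$ be such a constant for $r=1/2$. Let $P_0\subset P$ be the open set where $|\xi|,|c|<\delta_0$. A {\it level\/} is a number in $(-\delta_0,\delta_0)$. A level $t$ is {\it critical\/} for $\varphi\in P_0$ if $\varphi-t\rho$ has a singular zero in $B_2$, and {\it regular\/} otherwise.

By Lemma \ref{local}, such a singular zero is the same thing as a critical point $z$ of $\varphi$ with $|z|<1/2$ and $\varphi(z)=t$. It is unique by (\ref{distinct}), and we call it $z(\varphi,t)$. By compactness of $B_2$, the critical pairs $(\varphi,t)$ form a closed subset of $P_0\times(-\delta_0,\delta_0)$, and $z(\varphi,t)$ is continuous on this subset. By Sard's Theorem, the regular levels of each $\varphi$ are dense.

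\subsection{Windows}

We use sheaf cohomology with compact supports, $H_c^*$, with coefficients in $\F=\mathbf{Z}/2$. All our spaces are locally closed subsets of Euclidean spaces. We need the following standard facts; see [{\bf Br}] or [{\bf KS}, Chapters II and III].
\begin{enumerate}
\item[C1.] A closed subset $C\subset W$ gives a long exact sequence
$$\cdots\to H_c^j(W-C)\to H_c^j(W)\to H_c^j(C)\to\cdots.$$
On compact spaces $H_c^*$ is \v Cech cohomology, which turns decreasing intersections into direct limits.
\item[C2.] A continuous map $p:W\to Q$ gives sheaves $R^jp_!\F$ on $Q$ whose stalks are the groups $H_c^j$ of the fibers. Their formation commutes with restriction to subspaces of $Q$. The Leray spectral sequence runs from $H_c^i(Q;R^jp_!\F)$ to $H_c^{i+j}(W)$.
\item[C3.] If $Q$ is a nonempty $n$-manifold without boundary, then $H_c^n(Q)\ne0$. With coefficients in any sheaf, $H_c^i$ of $Q$ vanishes for $i>n$.
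\end{enumerate}

A {\it window\/} is an interval $J=(a,b]$ whose endpoints are levels. It is {\it regular\/} for $\varphi$ if both endpoints are regular. Define
$$\Lambda(\varphi,J)=\{z:\ a\rho(z)<\varphi(z)\le b\rho(z)\},\qquad
H^*(\varphi,J)=H_c^*(\Lambda(\varphi,J)).$$
Note that $\Lambda(\varphi,J)\subset B_1$. The factor $\rho$ keeps the boundary of the disc from contributing any cohomology.

\begin{lemma}\label{window}
Let $\varphi\in P_0$ and let $J=(a,b]$ be a window.
\begin{enumerate}
\item If $J$ is regular, then $H^*(\varphi,J)$ is finite dimensional, and the sheaves from {\rm C2} with stalks $H^j(\psi,J)$ are locally constant for $\psi$ near $\varphi$.
\item If $J$ contains no critical level, then $H^*(\varphi,J)=0$. Here $a$ may be critical.
\item Suppose that $J$ is regular and contains just one critical level $t$, and that $z(\varphi,t)$ is nondegenerate with Morse index $j$. Then $H^*(\varphi,J)$ is one copy of $\F$, in degree $j$.
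\end{enumerate}
\end{lemma}

\startproof
The zero set of $\varphi$ is a smooth hypersurface in the shell $1<|z|<2$. By Sard's Theorem it is transverse to $\partial B_R$ for some $R\in(1,2)$. The same $R$ works for all $\psi$ near $\varphi$. Put
$$K_t(\psi)=\{z\in B_R:\ \psi(z)\le t\rho(z)\}.$$
Then $\Lambda(\psi,J)=K_b(\psi)-K_a(\psi)$.

Call a function on $B_R$ {\it good\/} if neither it nor its restriction to $\partial B_R$ has a singular zero. For example, $\psi-t\rho$ is good when $t$ is regular for $\psi$. Given a smooth family of good functions $u_s$, the sets $\{u_s\le 0\}$ are compact manifolds with corners, and by Ehresmann's Theorem they form a fiber bundle.

If $s$ runs over a closed interval and these sets increase with $s$, then the inclusion of the first in the last is a homotopy equivalence. Indeed, forgetting $s$ maps the total space to the last fiber. This map is the identity on the last fiber, so it is a homotopy equivalence, and it restricts to the inclusion on the first fiber.

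For Statement 1, the sets $K_a(\psi)$ and $K_b(\psi)$ form two bundles near $\varphi$. Their cohomology sheaves are locally constant of finite rank. By the long exact sequence, so are those of the difference.

For Statement 2, the inclusion $K_s\subset K_b$ is a homotopy equivalence for all $s\in J$. Also $K_a=\bigcap_{s>a}K_s$. Now apply C1.

It follows from Statement 2 and C1 that shrinking a window does not change its cohomology, so long as no critical level is lost. So for Statement 3 we may take $J=(t-s,t+s]$ with $s$ small. Let $u=\varphi-t\rho$. The functions $u\pm s(\lambda+(1-\lambda)\rho)$ are good for all $\lambda\in[0,1]$: a singular zero would have to be near $z(\varphi,t)$, where they equal $u\pm s$. So the first and last of the inclusions
$$\{u\le -s\}\subset K_{t-s}\subset K_{t+s}\subset\{u\le s\}$$
are homotopy equivalences. The function $u|_{\partial B_R}$ has no critical value in $[-s,s]$. By ordinary Morse theory [{\bf Mi}], the last set is obtained from the first, up to homotopy, by attaching one $j$-cell.
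\endproof

\head{Bars}
Take finitely many regular levels $t_0<\dots<t_l$ of $\varphi$. Like any finite sequence of linear maps between finite dimensional spaces,
$$H_j(K_{t_0};\F)\to\dots\to H_j(K_{t_l};\F)$$
is a direct sum of sequences which consist of an unbroken string of copies of $\F$ joined by identity maps, with zeros elsewhere [{\bf ZC}]. Call each summand a {\it bar of degree $j$\/}. It is {\it born\/} in the window $(t_{i-1},t_i]$ where it changes from $0$ to $\F$, and it {\it dies\/} in the window where it changes back. These events are its {\it ends\/}. Either end may be missing.

Let $J$ be a window with endpoints among the $t_i$. By the exact sequence of a pair, $\dim H^j(\varphi,J)$ counts two kinds of bars: those of degree $j$ which are born in $J$ and do not die in $J$, and those of degree $j-1$ which die in $J$ and are not born in $J$. So the total dimension $d(J)$ of $H^*(\varphi,J)$ is the number of bars with exactly one end in $J$.

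For regular windows $J=(a,a']$ and $J'=(b,b']$ with $a'\le b$, define
\begin{equation}\label{count}
m(J,J')=m(J',J)=\tfrac12\Big(d(a,b]+d(a',b']-d(a,b']-d(a',b]\Big),
\end{equation}
where $d(\emptyset)=0$. We write $d_\varphi$ and $m_\varphi$ when the function varies.

A bar contributes $1$ to (\ref{count}) if it is born in $J$ and dies in $J'$, and otherwise it contributes $0$. This is true for every finite set of regular levels containing $a,a',b,b'$. Together with Lemma \ref{window}, this gives the following rules for pairwise disjoint regular windows.
\begin{enumerate}
\item[M1.] $m(J,J')$ is a non-negative integer. It is locally constant in $\varphi$, and additive when either window is cut at a regular level.
\item[M2.] $m(J,J')\le d(J)$, and more generally $m(J,J')+m(J,J'')\le d(J)$.
\item[M3.] If $J,J'$ are adjacent, then $d(J\cup J')=d(J)+d(J')-2m(J,J')$.
\item[M4.] If $J$ lies below $J'$ and $m(J,J')>0$, then $H^j(\varphi,J)\ne0$ and $H^{j+1}(\varphi,J')\neq0$ for some $j$.
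\end{enumerate}

\subsection{Partners}\label{partners}

Call a critical level $t$ of $\varphi$ {\it stable\/} if it lies in a regular window $J$ in which every $\psi$ near $\varphi$ has exactly one critical level.

By Sard's Theorem, adding a generic small linear function to $\varphi$ makes its critical points nondegenerate. So in the stable case Lemma \ref{window} shows that $H^*(\varphi,J)$ is one copy of $\F$. We call its degree the {\it index\/} of $t$, or of the point $z(\varphi,t)$. It equals the Morse index of the nearby nondegenerate critical points. Thus stability is an open condition on critical pairs $(\varphi,t)$, and the index is locally constant. If $t$ is stable for $\varphi$ with index $j$, then $-t$ is stable for $-\varphi$ with index $n-j$.

The next lemma is our way of proving stability.

\begin{lemma}\label{selector}
Let $t$ be a critical level of $\varphi$ in a regular window $J$. Suppose that a non-negative integer $\nu_\psi(I)$ is given for each $\psi$ near $\varphi$ and each window $I\subset J$ which is regular for $\psi$. Suppose that $\nu_\psi(I)$ is additive in $I$, locally constant in $\psi$, and zero when $I$ contains no critical level of $\psi$. If $\nu_\varphi(I)>0$ whenever $t\in I$, then $t$ is stable.
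\end{lemma}

\startproof
Shrink $J=(a,b]$ so that $\nu_\varphi(J)$ is minimal among regular windows containing $t$. By additivity, $\nu_\varphi(I)=0$ for the regular windows $I\subset J$ which miss $t$. For $\psi$ in an open neighborhood $\mathcal N$ of $\varphi$, the window $J$ is regular and $\nu_\psi(J)>0$. Define
$$\tau(\psi)=\inf\{s\in J:\ s\text{ is regular for }\psi
\text{ and }\nu_\psi(a,s]>0\}.$$
Then $\tau(\varphi)=t$.

The function $s\mapsto\nu_\psi(a,s]$ is monotone, is zero near $a$, is positive near $b$, and is constant near each regular level. So $\tau(\psi)$ is a critical level of $\psi$. A regular level $s\in(a,b)$ lies above or below $\tau(\psi)$ according as $\nu_\psi(a,s]$ is positive or zero, and both conditions persist when $\psi$ is perturbed. Since regular levels are dense, $\tau$ is continuous.

Therefore
$$\psi\longmapsto\big(\psi,\ z(\psi,\tau(\psi))\big)$$
is a continuous injection $\mathcal N\to\Sigma$ between manifolds of equal dimension. By Invariance of Domain its image is open. This says that, for $\psi$ near $\varphi$, the only critical point near $z(\varphi,t)$ is $z(\psi,\tau(\psi))$. By continuity of $z(\cdot,\cdot)$, the only critical level of $\psi$ near $t$ is $\tau(\psi)$. So $t$ is stable.
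\endproof

Call distinct critical levels $t,t'$ of $\varphi$ {\it partners\/} if $m(J,J')>0$ for all disjoint regular windows $J\ni t$ and $J'\ni t'$. We use the same word for their critical points.

\begin{lemma}\label{partner}
Partners have the following properties.
\begin{enumerate}
\item If $m(J,J')>0$, then there are partners $t\in J$ and $t'\in J'$.
\item Partners are stable, and the index of the upper one exceeds the index of the lower one by $1$. A level has at most one partner.
\item Among the triples $(\varphi,t,t')$ in which $t<t'$ are critical levels of $\varphi$, those in which $t,t'$ are partners form an open and closed set.
\end{enumerate}
\end{lemma}

\startproof
For Statement 1, repeatedly cut both windows at regular levels near their midpoints. By M1 we can keep a pair of pieces with $m>0$ each time. Each chosen piece contains a critical level, by M2 and Lemma \ref{window}. So the pieces shrink to critical levels $t,t'$. Being critical, these levels lie in the interiors of all the chosen pieces. They are partners by M1.

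For Statement 2, fix disjoint regular windows $J\ni t$ and $J'\ni t'$. Lemma \ref{selector} applies with $\nu_\psi(I)=m_\psi(I,J')$, so $t$ is stable. Likewise $t'$ is stable. Small windows about $t$ and $t'$ therefore have $d=1$. Now M4 gives the relation between the indices, and M2 gives uniqueness.

For Statement 3, suppose first that $t,t'$ are not partners. Then $m(J,J')=0$ for some regular windows about them, and this persists for nearby triples. Suppose instead that they are partners. Choose disjoint windows $J,J'$ as in the definition of stability. Each nearby $\psi$ has $m_\psi(J,J')>0$ and has just one critical level in each window. These levels are partners by Statement 1.
\endproof

\subsection{Proof of Lemma S}\label{swap}

\noindent{\bf The Space of Pairs:\/}
The function $\varphi_{x,y}$ has $|\xi|\le\|Dg(x)\|$. So we can fix $r\in(0,1/2)$ such that, for all distinct $x,y$ of norm less than $r$, the function $\varphi_{x,y}$ lies in $P_0$ and its values at $x$ and $y$ are levels.

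Let $\Upsilon$ be the set of triples $(x,y,c)$, with $x,y$ as above, such that $\varphi_{x,y}+c$ also has these two properties. For each $(x,y)$ the allowed values of $c$ form an interval containing $0$. The space of ordered pairs of distinct points in a ball is homotopy equivalent to $S^{n-1}$. Since $n\ge2$, it is connected, and so is $\Upsilon$. By Lemma \ref{partner}, either $x,y$ are partners for $\varphi_{x,y}+c$ at every point of $\Upsilon$, or this happens at no point.

Let $\delta_1<\delta_0$ be a constant given by Lemma \ref{local} for this $r$. Let $P_1\subset P_0$ be the set where $|\xi|,|c|<\delta_1$. Any two critical levels in $(-\delta_1,\delta_1)$ of a function in $P_1$ come from a point of $\Upsilon$.

\head{Partners Exist}
Suppose that $\Upsilon$ contains no partners. Take distinct points $x_i,y_i\to0$. Along a subsequence, $\varphi_{x_i,y_i}$ converges to some $\varphi=\varphi_\eta$. Choose a regular window $J$ for $\varphi$ which contains $0$ and has its endpoints in $(-\delta_1,\delta_1)$.

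For $\psi$ near $\varphi$, Lemma \ref{partner} shows that $m_\psi$ vanishes on all pairs of windows in $J$. So $d_\psi$ is additive on such windows, by M3.

Let $I\subset J$ be a regular window for $\varphi$ containing $0$. Choose a nondegenerate point $(\psi,z)\in\Sigma$ very near $(\varphi,0)$. Then $\psi(z)\in I$. This critical level of $\psi$ is isolated, because $z$ is an isolated critical point and $z(\psi,\cdot)$ is continuous. By Lemma \ref{window} and additivity,
$$d_\varphi(I)=d_\psi(I)\ge1.$$
Lemma \ref{selector}, with $\nu=d$, now says that $0$ is stable for $\varphi$. But the functions $\varphi_{x_i,y_i}$ converge to $\varphi$ and have two distinct critical levels tending to $0$. This is a contradiction. So every point of $\Upsilon$ gives partners.

\head{The Swap}
By Lemma \ref{partner}, the indices of $x$ and $y$ are defined throughout $\Upsilon$ and have the form $k$ and $k+1$. They are locally constant, and hence constant.

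For the function $\varphi_{y,x}$, the point $y$ is the lower partner, so it has index $k$. Since $\varphi_{y,x}=-\varphi_{x,y}$, it also has index $n-(k+1)$. Hence $n=2k+1$. This proves Lemma S.

\medskip
We record what the proof gives for an arbitrary function in $P_1$.
\begin{quote}
$(*)$ Any two of its critical levels in $(-\delta_1,\delta_1)$ are partners, with indices $k$ and $k+1$ in increasing order. In particular, it has at most two critical levels there.
\end{quote}

\subsection{Proof of Lemma Z}\label{zero}

Fix $\epsilon\in(0,\delta_1)$ and let
$$W=\{(\eta,z)\in S^n\times B_1:\ -\epsilon\rho(z)<\eta\cdot g(z)\le0\}.$$
For $Q\subset S^n$, let $W_Q$ be the part of $W$ lying over $Q$. The fiber over $\eta$ has cohomology $H^*(\varphi_\eta,(-\epsilon,0])$.

Let $E\subset S^n$ be the set of $\eta$ such that $0$ is a stable level of $\varphi_\eta$ with index $k$. This set is open. It is nonempty by Lemma S, because $\varphi_{0,y}$ has the form $\varphi_\eta$.

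\head{The Fibers over $E$}
Let $\eta\in E$. The function $\varphi_\eta$ has no critical level in $[-\epsilon,0)$, for otherwise $0$ would have index $k+1$ by $(*)$. By stability, there is some $b>0$ such that $0$ is the only critical level in $[-\epsilon,b]$, for $\eta$ and for all nearby points of $E$.

By Lemma \ref{window}, the groups for the window $(-\epsilon,b]$ form a locally constant sheaf near $\eta$. It has rank one and lies in degree $k$. The groups for $(0,b]$ vanish, so restriction from $(-\epsilon,b]$ to $(-\epsilon,0]$ is an isomorphism of sheaves.

Thus the projection $W_E\to E$ has just one nonzero cohomology sheaf, in degree $k$. Being locally constant of rank one over $\F$, it is constant. By C2 and C3,
\begin{equation}\label{nonzero}
H_c^{n+k}(W_E)\cong H_c^n(E)\ne0.
\end{equation}

\head{The Fibers over the Boundary}
Let $\eta\in\overline E-E$. Then $0$ is not stable for $\varphi_\eta$, because stability is open and the index is locally constant. So $0$ has no partner. By $(*)$ it is the only critical level in $(-\delta_1,\delta_1)$.

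The window $J=(-\epsilon,\epsilon]$ is therefore regular. Since $0$ is not stable, there are functions $\psi$ arbitrarily near $\varphi_\eta$ with either no critical level in $J$ or two. In the first case $d_\psi(J)=0$. In the second case the two levels are partners, and when we cut $J$ between them M3 gives $d_\psi(J)\le1+1-2=0$.

Hence $H^*(\varphi_\eta,J)=0$. The window $(0,\epsilon]$ contains no critical level, so $H^*(\varphi_\eta,(-\epsilon,0])=0$ as well. By C2, the space $W_{\overline E-E}$ has no compactly supported cohomology. By C1, the composition
$$H_c^*(W_E)\to H_c^*(W)\to H_c^*(W_{\overline E})$$
is an isomorphism. So (\ref{nonzero}) gives
\begin{equation}\label{class}
H_c^{n+k}(W)\ne0.
\end{equation}

\head{The Other Projection}
Now project $W$ to $\R^n$. The fiber over $0$ is $S^n$. Over $z\ne0$ the fiber is empty if $\rho(z)=0$. Otherwise, since $g(z)\ne0$, there are two cases.
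\begin{itemize}
\item If $|g(z)|<\epsilon\rho(z)$, the fiber is a closed hemisphere.
\item If $|g(z)|\ge\epsilon\rho(z)$, the fiber is homeomorphic to $S^{n-1}\times(0,1]$, which has $H_c^*=0$.
\end{itemize}
So the fibers over $\R^n-\{0\}$ have cohomology only in degree $0$. By C2 and C3, this part of $W$ has no cohomology above degree $n$. Neither does the fiber over $0$. By C1, $H_c^j(W)=0$ for $j>n$.

Comparing with (\ref{class}), we get $k=0$. This proves Lemma Z and completes the proof of the Main Theorem.

\subsection{Proof of the Optimal Disc Theorem}\label{example}

\noindent{\bf The Algebra:\/}
Let
$$A=\R[X,Y]\big/\big(X^3-XY^2+X-2Y,\ \ Y^3+X^2Y+2X-Y\big).$$
The leading forms $X(X^2-Y^2)$ and $Y(X^2+Y^2)$ have no common factor. So the two cubics do not meet at infinity, and $\dim A=9$ by Bezout's Theorem. Put $Z=XY$. In $A$ we have
\begin{equation}\label{table}
\begin{aligned}
X^3&=YZ-X+2Y,& Y^3&=-XZ-2X+Y,\\
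X^2Z&=Y^2-X^2,& Y^2Z&=Z-X^2-Y^2,\\
XZ^2&=-2XZ-2X+Y,\qquad& YZ^2&=XZ-2YZ+X-2Y.
\end{aligned}
\end{equation}
The first row restates the defining relations. Each later row follows from the one above it by multiplying the left equation by $Y$ and the right one by $X$. So the nine elements
$$1,\ X,\ Y,\ Z,\qquad X^2,\ Y^2,\ XZ,\ YZ,\ Z^2$$
span $A$, and hence form a basis.

Let $L$ be the span of the first four, and write $\equiv$ for equality in the vector space $A/L$. From (\ref{table}) we get
\begin{equation}\label{high}
\begin{aligned}
X^4&\equiv Z^2-X^2,\quad& X^5&\equiv-YZ,\quad& X^4Z&\equiv X^2,\\
Y^4&\equiv Y^2-Z^2,& Y^5&\equiv-2XZ,\quad& Y^4Z&\equiv-X^2-2Y^2,\\
Z^3&\equiv Y^2-2Z^2.\quad
\end{aligned}
\end{equation}
For $\Omega=aX+bY+cZ$ we find
\begin{equation}\label{cube}
\begin{aligned}
\Omega^3\equiv{}&-3c(a^2+b^2)\,X^2+(3ca^2-3cb^2+c^3)\,Y^2\\
&+(3a^2b-b^3-6ac^2+3bc^2)\,XZ\\
&+(a^3+3ab^2-6bc^2)\,YZ+(6abc-2c^3)\,Z^2.
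\end{aligned}
\end{equation}

\head{The Disc}
Identify $\R^3$ with the span of $X,Y,Z$ and define
$$f(U)=\exp U.$$
Both cubics vanish at the origin, so $X$ and $Y$ generate an ideal $\mathfrak m$ of dimension $8$. The map $f$ takes values in the affine space $1+\mathfrak m\cong\R^8$.

The vector $f(U)$ and the three partial derivatives of $f$ at $U$ form a basis of $e^UL$. We will show that
\begin{equation}\label{goal}
e^UL\cap L=0\qquad\text{for all small }U\ne0.
\end{equation}
It follows that $e^UL\cap e^{U'}L=0$ for distinct $U,U'$ near $0$. So the vectors (\ref{frame}) are independent, and $f$ is a totally skew embedding of a small ball.

Suppose that $e^Up=p'$ for nonzero $p,p'\in L$. For small $U$ the element $e^U+1$ is invertible. So $p+p'\ne0$, and
$$\tanh(U/2)(p+p')=p'-p\in L.$$
Thus it suffices to show that multiplication by $\tanh(U/2)$ maps $L$ injectively to $A/L$.

Write $U=r\Omega$ with $r\ne0$, and put $s=r^2/12$. Then $2\tanh(U/2)=rT$ and $T\equiv-sT'$, where
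$$T=\Omega-s\Omega^3+\tfrac65s^2\Omega^5-\cdots,\qquad
T'=\Omega^3-\tfrac65s\Omega^5+\cdots.$$
These series are analytic in $(\Omega,s)$ near $s=0$. We need the four vectors
\begin{equation}\label{four}
TX,\quad TY,\quad TZ,\quad T'
\end{equation}
to be independent in $A/L$ for small $s>0$. By compactness of the projective plane, we may work near one direction $(a:b:c)$ at a time.

\head{The Ordinary Directions}
At $s=0$ the vectors (\ref{four}) are
$$aX^2+cXZ,\qquad bY^2+cYZ,\qquad aXZ+bYZ+cZ^2,\qquad\Omega^3.$$
We show that these are independent, except in the directions of $X$ and $Y$. Independence then persists for nearby $(\Omega,s)$.

Suppose $c=0$ and $ab\ne0$. The first two vectors span $X^2$ and $Y^2$. The last two lie in the span of $XZ$ and $YZ$, and their determinant is
$$a(a^3+3ab^2)-b(3a^2b-b^3)=a^4+b^4>0.$$

Suppose $c\ne0$, and scale so that $c=1$. The first three vectors are independent. Modulo their span we have
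$$XZ=-aX^2,\qquad YZ=-bY^2,\qquad Z^2=a^2X^2+b^2Y^2.$$
Put $u=3a^2+b^2$ and $v=3b^2-a^2$. Then (\ref{cube}) reduces to $F_1X^2+F_2Y^2$, where
$$F_1=ab(u-3)-v,\qquad F_2=abv+u+1.$$
Now
$$F_2+abF_1=1+u+a^2b^2(u-3).$$
This is clearly positive when $u\ge3$. When $u\le3$ it is positive because $3a^2b^2\le u^2/4\le u$. So $(F_1,F_2)\ne(0,0)$.

\head{The Two Special Directions}
We treat these together, using a sign $\sigma$. In each case we order the basis $e_1,\dots,e_5$ of $A/L$, and the vectors $w_1,\dots,w_4$ of (\ref{four}), as follows.
$$
\begin{array}{c|c|c|c}
\sigma&\Omega&e_1,\dots,e_5&w_1,\dots,w_4\\ \hline
+1&X+\beta Y+\kappa Z&X^2,\,XZ,\,YZ,\,Y^2,\,Z^2&TX,\,TZ,\,T',\,TY\\
-1&Y+\beta X+\kappa Z&Y^2,\,YZ,\,XZ,\,X^2,\,Z^2&TY,\,TZ,\,T',\,TX
\end{array}
$$
Give $\kappa$ weight $1$, and give $\beta$ and $s$ weight $2$. Let $O_j$ denote a convergent power series whose terms all have weight at least $j$. The coordinates of $w_1,\dots,w_4$ are the rows of the matrix
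$$
\begin{pmatrix}
1+O_2&\kappa+O_3&O_3&O_3&-\sigma s+O_3\\
O_2&1+O_2&O_2&O_2&\kappa+O_2\\
-3\kappa+O_2&3\beta-6\kappa^2+O_3&\sigma+O_2&3\sigma\kappa+O_2&6\beta\kappa-2\kappa^3+O_4\\
s+O_3&6s\kappa+O_4&\kappa+O_2&\beta-\sigma s+O_3&6s\kappa^2-3s\beta+O_5
\end{pmatrix}.
$$
For $\sigma=1$, one gets this by substituting (\ref{table}), (\ref{high}), and (\ref{cube}) into
\begin{align*}
TX&\equiv X^2+\kappa XZ-sX^4+O_3,\\
TZ&\equiv XZ+\kappa Z^2+O_2,\\
T'&\equiv\Omega^3-\tfrac65s(X^5+5\kappa X^4Z)+O_4,\\
TY&\equiv\beta Y^2+\kappa YZ-s(X^2Z+3\kappa XZ^2+3\kappa^2Z^3+3\beta Z^2)
+\tfrac65s^2X^4Z+O_5.
\end{align*}
For $\sigma=-1$, exchange $X$ and $Y$ in these four expansions before substituting.

The upper left $3\times3$ block is invertible near the origin. So there are unique linear functionals $\lambda,\mu$ on $A/L$, analytic in $(\kappa,\beta,s)$, which vanish on $w_1,w_2,w_3$ and satisfy
$$\lambda(e_4)=\mu(e_5)=1,\qquad\lambda(e_5)=\mu(e_4)=0.$$
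Using Rows 2, 1, and 3, in this order, we find
$$
\begin{aligned}
\lambda(e_2)&=O_2,&\mu(e_2)&=-\kappa+O_2,\\
\lambda(e_1)&=O_3,&\mu(e_1)&=\kappa^2+\sigma s+O_3,\\
\lambda(e_3)&=-3\kappa+O_2,\qquad&
\mu(e_3)&=-\sigma(\kappa^3-3\sigma s\kappa+3\beta\kappa)+O_4.
\end{aligned}
$$
Row 4 now gives
\begin{align*}
\lambda(w_4)&=\beta-\sigma s-3\kappa^2+O_3,\\
\sigma\mu(w_4)&=s^2+4\sigma s\kappa^2-\kappa^4-3\beta(\kappa^2+\sigma s)+O_5.
\end{align*}
The first leading term vanishes when $\beta=\sigma s+3\kappa^2$. In that case the second equals
$$-2\big((\sigma s+2\kappa^2)^2+\kappa^4\big).$$
So the origin is the only common real zero of the two leading terms.

Write a nonzero point as $(\kappa,\beta,s)=(\tau\kappa',\tau^2\beta',\tau^2s')$, where $\tau>0$ and $\kappa'^4+\beta'^2+s'^2=1$. As $\tau\to0$, the pair $(\tau^{-2}\lambda(w_4),\ \tau^{-4}\mu(w_4))$ converges uniformly on this compact surface to a map with no zero. Hence $w_1,\dots,w_4$ are independent at every nonzero $(\kappa,\beta,s)$ near the origin, and in particular when $s>0$.

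This establishes (\ref{goal}), so $N(3)\le8$. The Main Theorem gives $N(3)\ge8$, and the Optimal Disc Theorem follows.

\section{Discussion}

\subsection{Why the Example is Degenerate}\label{degenerate}

The two special directions arise because $XY$ lies in $L$. In geometric terms, the second fundamental form $B$ of our disc satisfies $B(X,Y)=0$. This cannot be avoided.

\begin{proposition}
At each point of a totally skew $3$-disc in $\R^8$ there are nonzero tangent vectors $v,w$ with $B(v,w)=0$.
\end{proposition}

\startproof
Write the disc as the graph of $g$, with $g(0)=0$ and $Dg(0)=0$, so that $B=D^2g(0)$ takes values in $\R^5$. Suppose that there are no such vectors.

By an observation of Hopf [{\bf Ho}], the map $v\mapsto B(v,v)/|B(v,v)|$ is then a smooth embedding of the projective plane in $S^4$. Its normal space at $v$ is $\R^5/B(v,\R^3)$. An embedded projective plane in $S^4$ has normal Euler number $\pm2$, by the Whitney--Massey Theorem [{\bf Ms}]. So these normal spaces form a plane bundle over $S^2$ with no nowhere vanishing section.

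For small $r>0$ this bundle is isomorphic to the bundle of cokernels of $Dg(rv)/r$. By total skewness, $g(rv)$ is a nowhere vanishing section of that bundle. This is a contradiction.
\endproof

The same observation of Hopf shows that $B$ has such zeros for every $3$-disc in $\R^7$, since the projective plane does not embed in $S^3$. Our example shows that these zeros do not by themselves prevent total skewness. This is why the proof of the Main Theorem has to allow arbitrarily degenerate critical points.

\subsection{Hermite Interpolation}

Say that a vector space $V$ of smooth functions on an $n$-manifold {\it interpolates\/} if we can prescribe the value and the differential of a member of $V$ at any two distinct points. These are $2n+2$ conditions. On the line, the cubic polynomials interpolate with no dimension to spare.

If $f=(f_1,\dots,f_N)$ is totally skew, then the span of $1,f_1,\dots,f_N$ interpolates. Conversely, suppose that $V$ interpolates and has dimension $N+1$. On a small ball we can divide by a nowhere vanishing member of $V$. This preserves interpolation, and a basis $1,f_1,\dots,f_N$ of the resulting space gives a totally skew disc.

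So the Main Theorem says that an interpolating space has dimension at least $2n+3$ when $n\ge2$. The Optimal Disc Theorem says that on $\R^3$ the least dimension is exactly $9$.

\subsection{More Dimensions}

We now have $N(1)=3$, $N(2)=6$, $N(3)=8$, and, by [{\bf N}], $N(4)=12$. In particular, the formula $N(n)=3n$ does not extend from the powers of $2$ to all $n$.

For $n=7$ the Main Theorem gives $N(7)\ge16$, and I do not know the exact value. The construction in \S\ref{example} makes sense for any subspace of any finite dimensional commutative algebra, and it may improve the bound $3n$ in other dimensions.

Finally, total skewness makes sense for $C^1$ embeddings. The proof of the Main Theorem uses Sard's Theorem and does not cover that case.

\section{References}

\begin{description}
\item[{[AL]}] A. Agrachev and A. Lerario, {\it Systems of quadratic inequalities\/}, Proc. London Math. Soc. {\bf 105} (2012) pp 622--660

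\item[{[Ba]}] S. A. Barannikov, {\it The framed Morse complex and its invariants\/}, Adv. Soviet Math. {\bf 21} (1994) pp 93--115

\item[{[BPSVZ]}] D. Barali\'c, B. Prvulovi\'c, G. Stojanovi\'c, S. Vre\'cica, and R. \v Zivaljevi\'c, {\it Topological obstructions to totally skew embeddings\/}, Trans. Amer. Math. Soc. {\bf 364} (2012) pp 2213--2226

\item[{[Br]}] G. E. Bredon, {\it Sheaf Theory\/}, second edition, Springer (1997)

\item[{[CEH]}] D. Cohen-Steiner, H. Edelsbrunner, and J. Harer, {\it Stability of persistence diagrams\/}, Discrete Comput. Geom. {\bf 37} (2007) pp 103--120

\item[{[Ch]}] M. Chaperon, {\it Lois de conservation et g\'eom\'etrie symplectique\/}, C. R. Acad. Sci. Paris {\bf 312} (1991) pp 345--348

\item[{[GM]}] D. Gromoll and W. Meyer, {\it On differentiable functions with isolated critical points\/}, Topology {\bf 8} (1969) pp 361--369

\item[{[GT]}] M. Ghomi and S. Tabachnikov, {\it Totally skew embeddings of manifolds\/}, Math. Z. {\bf 258} (2008) pp 499--512

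\item[{[Ho]}] H. Hopf, {\it Systeme symmetrischer Bilinearformen und euklidische Modelle der projektiven R\"aume\/}, Vierteljschr. Naturforsch. Ges. Z\"urich {\bf 85} (1940) pp 165--177

\item[{[KS]}] M. Kashiwara and P. Schapira, {\it Sheaves on Manifolds\/}, Springer (1990)

\item[{[Ma]}] J. C. Mairhuber, {\it On Haar's theorem concerning Chebychev approximation problems having unique solutions\/}, Proc. Amer. Math. Soc. {\bf 7} (1956) pp 609--615

\item[{[Mi]}] J. Milnor, {\it Morse Theory\/}, Princeton University Press (1963)

\item[{[Ms]}] W. S. Massey, {\it Proof of a conjecture of Whitney\/}, Pacific J. Math. {\bf 31} (1969) pp 143--156

\item[{[N]}] Z. Norfolk, {\it A local condition for totally skew embeddings\/}, arXiv preprint (2024)

\item[{[S]}] R. E. Schwartz, {\it The optimal paper Moebius band\/}, Ann. of Math. {\bf 201} (2025) pp 291--305

\item[{[T]}] S. Tabachnikov, {\it A baker's dozen of problems\/}, Arnold Math. J. {\bf 1} (2015) pp 59--67

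\item[{[ZC]}] A. Zomorodian and G. Carlsson, {\it Computing persistent homology\/}, Discrete Comput. Geom. {\bf 33} (2005) pp 249--274
\end{description}

\end{document}
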